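# Decorated roots of knotted graphs and orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a colored graph in an oriented 3–manifold $M$. If we reduce $(M,G)$ along spheres meeting $G$ in two points and keep the surface swept out by $G$, we get a *decorated root*.

We prove that the decorated root is unique, determines $(M,G)$, and displays all its prime decompositions. Non-separating spheres and bad orbifolds are permitted. We then give three conditions which imply uniqueness of the prime factors, and which are necessary and sufficient for uniqueness to persist when clasps are attached. Without them an orbifold can have any finite number of prime decompositions, of any prescribed lengths greater than one, no two of which share a factor.

## 1 Introduction

A knotted graph or a 3–orbifold can be simplified by cutting it along essential spheres that meet the graph in at most three points. Hog-Angeloni and Matveev [2] proved that the outcome, the *root*, is unique. They conjectured the same for the prime factors, which arise when only separating spheres are used. Matveev [6, 7] later showed that this fails in general. The positive results known to us either concern knots [9] or assume that the spheres in question separate [6, 8, 11, 13]. Taylor and Tomova [13] observe that a satisfactory theorem should also record where the sums are taken and should allow non-separating spheres.

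Our main result does both. We add a surface to the root and obtain a complete invariant (Theorem 1), from which all prime decompositions can be read (Theorem 2). We use it to prove a corrected form of the two conjectures of [2] (Theorem 3) and to show that its hypotheses are sharp (Theorem 4). Finally we show that in general neither the number of factors nor any single factor is an invariant (Theorem 5). We treat oriented manifolds only.

## 2 Reductions of knotted graphs

A *pair* $X=(M,G)$ consists of a compact oriented 3–manifold $M$ and a graph $G\subset M$ which has no isolated points and meets $\partial M$ only in univalent vertices. The vertices are the points where $G$ is not locally an open arc, so an edge is an arc or a circle. Every edge has a color. Homeomorphisms of pairs preserve orientations and colors.

We follow [2, Sections 5–7]. A *$k$–point sphere* is a sphere in the interior of $M$ crossing the edges transversely in $k$ points. It is *clean* if $k=0$ and *dirty* otherwise. It is *compressible* if some disc in $M\setminus G$ meets it exactly in its boundary, and this boundary separates the $k$ points. Unless stated otherwise, **a sphere is incompressible and has at most three points**.

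The *reduction* $X_S$ is obtained by cutting along $S$ and coning off the two copies of $(S,S\cap G)$. The sphere $S$ is *trivial* if it bounds a *trivial ball*, that is, a cone over $(S,S\cap G)$. Otherwise it is *essential*. The doubles of trivial balls are the *trivial pairs*: $S^3$ with the empty graph, an arc, the trivial knot, or the trivial theta–curve $\Theta$. They contain no essential spheres. Reduction along a trivial sphere just adds a trivial pair to $X$.

Fix a set of allowed colors and a set of allowed triples of colors. A sphere is *allowed* if it is clean, or has two points of the same color, or has one or three points with allowed colors. There are two main examples.

* For knotted graphs there is one color and everything is allowed.
* For orbifolds the colors are the orders of the singular edges. No single color is allowed, and the allowed triples are $(2,2,n)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$.

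**Definition 1.** A connected non-trivial pair is *prime* if it has no essential separating allowed sphere. Reduce a pair along essential separating allowed spheres until none is left, and discard the trivial pairs. The unordered list of homeomorphism types of the remaining components is a *prime decomposition*.

Call $X$ *non-split* if $M\setminus G$ is irreducible. We use two facts from [2].

* **(F1)** [2, Lemma 6] The lengths of sequences of reductions of $X$ along essential spheres are bounded. We denote the maximum by $\kappa(X)$.
* **(F2)** [2, Lemma 5] If $S$ is a dirty sphere, then $X$ is non-split if and only if $X_S$ is.

An edge is *loose* if its meridian is null-homotopic in $M\setminus G$, and *tight* otherwise. By Dehn's lemma, the loose edges are those that meet a 1–point sphere.

**Lemma 1.** *Reduction along a dirty sphere does not affect which points of $G$ lie on loose edges. For a possibly compressible sphere $S$ with two or three points, the following are equivalent: $S$ is incompressible; $S$ meets only tight edges; the edges of $X_S$ at the cone points are tight.*

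*Proof.* If $S$ is incompressible, then $S\setminus G$ is $\pi_1$–injective in $M\setminus G$ by the loop theorem. Hence so are the components of $M\setminus(G\cup S)$. This gives the first claim and shows that the edges meeting $S$ are tight in both pairs. If $S$ is compressible, the boundary of a compressing disc encloses a single point of $S\cap G$. The meridian at this point is then null-homotopic in both pairs. ∎

**Lemma 2.** *A connected pair is a sum, along clean spheres, of non-split pairs and copies of $(S^2\times S^1,\emptyset)$. The summands other than $(S^3,\emptyset)$ are unique. The prime decompositions of the pair are exactly the unions of prime decompositions of these summands.*

*Proof.* The first two claims are the Kneser–Milnor theorem for clean spheres. The proof in [2, Section 3] applies to pairs without change.

The spheres used in a prime decomposition can be pushed off the cones and regarded as disjoint spheres in $X$. Reduce along the clean ones first. The others stay incompressible, and omitting those which become trivial affects only trivial pairs.

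A prime or trivial pair other than $(S^2\times S^1,\emptyset)$ is non-split, since a non-separating clean sphere would split off $S^2\times S^1$. By (F2), the clean reductions therefore already produce the summands above. The converse is clear. ∎

From now on all pairs are non-split.

**Lemma 3.** *Let $S$ be a dirty sphere and $T$ a union of disjoint dirty spheres, isotoped to meet in as few circles as possible. If they meet, then $S$ has at least two points and contains a disc $D$ with $D\cap T=\partial D$ and exactly one point of $G$. Moreover, $\partial D$ bounds a disc $D'\subset T$ with exactly one point of $G$.*

*Proof.* Suppose an innermost disc $D\subset S$ is clean. Then $\partial D$ bounds a clean disc in $T$, and the two discs bound a clean ball. The interior of this ball misses $T$, because every component of $T$ is dirty. Pushing $T$ across the ball removes circles, contrary to minimality.

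So every innermost disc is dirty. There are at least two of them, hence one has exactly one point, and this point lies on a tight edge. Its boundary cannot bound a clean disc in $T$, for that would give a 1–point sphere through a tight edge. Since the components of $T$ have at most three points, $D'$ exists. ∎

**Lemma 4.** *Let $T$ be a union of disjoint spheres in $X$, each with one or three points. Then $X$ has an essential 2–point sphere if and only if $X_T$ has one. Suppose there is none. Then:*

1. *every dirty sphere can be isotoped off $T$;*
2. *if $X_T$ has no essential spheres, then every essential sphere in $X$ is isotopic to a component of $T$;*
3. *$X$ has only finitely many spheres with one or three points, up to isotopy.*

*Proof.* By parity, a trivial ball bounded by a 2–point sphere in $X\setminus T$ contains no component of $T$. So if $X$ has no essential 2–point sphere, neither has $X_T$.

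Assume that $X_T$ has none, and let $S$ be a dirty sphere meeting $T$ minimally. If they meet, take $D,D'$ from Lemma 3. The 2–point sphere $D\cup D'$, pushed off $T$, bounds a trivial ball in $X_T$. This ball contains no vertex, hence no cone point. Thus $D$ and $D'$ cobound a trivial ball in $X$ whose interior misses $T$, and we can remove circles. This proves (1). A 2–point sphere disjoint from $T$ is trivial in $X$ for the same reason.

A sphere with one or three points which is trivial in $X_T$ is the link of a vertex of $X$ or of a cone point. This gives (2). It also gives (3), since a suitable $T$ exists by (F1). ∎

## 3 Existence and uniqueness of a decorated root

For a pair $Y=(N,H)$, let $H^\circ$ be the union of the tight edges of $H$ with small neighborhoods of the vertices removed. It is a compact 1–manifold.

**Definition 2.** A *decorated pair* $(Y,F)$ consists of a non-split pair $Y=(N,H)$, possibly disconnected or empty, and a compact surface $F$ with the following structure.

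* The boundary of $F$ is divided into a part $\partial_-F$ identified with $H^\circ$, a part $\partial_+F$, and arcs called *seams*. Each seam joins an endpoint of $\partial_-F$ to an endpoint of $\partial_+F$.
* Every component of $F$ meets $\partial_+F$.

The components of $\partial_-F$ are the *marks*, those of $\partial_+F$ are the *free edges*, and the components of $F$ are the *classes*. Colors are assigned to the free edges and to the loose edges of $Y$, but not to the marks. An isomorphism consists of homeomorphisms of $Y$ and $F$ which agree on the marks and preserve this structure.

Thus a boundary circle of $F$ is a mark, or a free edge, or a cycle in which marks and free edges alternate and are separated by seams. A class is *plain* if it is the product of a mark with an interval.

Let $E\to F$ be a disc bundle with oriented total space. Identify $E|_{\partial_-F}$ with a tubular neighborhood $\nu$ of $H^\circ$ by an orientation-reversing bundle map. The *realization* $|Y,F|$ is the manifold
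$$(N\setminus \operatorname{Int}\nu)\ \cup\ \bigl(\partial E\setminus \operatorname{Int}E|_{\partial_-F}\bigr).$$
Its graph consists of $H\setminus H^\circ$ together with the seams and free edges in the zero section. Every class meets $\partial_+F$, so $F$ deformation retracts onto the union of $\partial_-F$ and a graph. Hence $E$ and the identification are unique up to isomorphism, and $|Y,F|$ is well defined. Its components correspond to those of $N\cup F$.

The realization can be built in stages from a handle decomposition of $F$.

* The product $H^\circ\times I$ gives back $Y$.
* A 0–handle adds a trivial knot in a new copy of $S^3$.
* A 1–handle removes two trivial balls around points of the graph and glues their boundaries together. This is the inverse of a reduction along a 2–point sphere, the *belt sphere* of the handle.

We define two moves on decorated pairs.

* *Reduction* along a 2–point sphere $S\subset Y$ replaces $Y$ by $Y_S$ and attaches a band to $\partial_-F$ at the two points of $S$. The long sides of the band are identified with the two new arcs of the graph.
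* *Capping* deletes a component of $Y$ which is a trivial knot and fills its mark with a disc.

By the description above, neither move changes the realization. Neither touches $\partial_+F$. Reduction along a trivial sphere followed by capping gives an isomorphic decorated pair, since the band and the cap together form a disc attached along an arc.

**Definition 3.** A decorated pair is *reduced* if $Y$ has no essential 2–point sphere and no component of $Y$ is a trivial knot. A *decorated root* of $X=(M,G)$ is a reduced decorated pair obtained from $(X,G^\circ\times I)$ by the two moves. Its free edges are identified with $G^\circ$.

We apply the version of Newman's lemma [10] proved in [2, Theorem 1]. It says that every vertex of an oriented graph leads to a unique terminal vertex, provided the following two properties hold.

* **(CF)** Some function to a well ordered set decreases along every edge.
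* **(EE)** Any two edges with a common initial vertex are joined by a chain of edges from that vertex, in which the endpoints of consecutive edges lead to a common terminal vertex.

Fix $X$ and define an oriented graph $\Gamma$. Its vertices are the decorated pairs obtainable from $(X,G^\circ\times I)$, up to capping and isomorphisms fixed on $\partial_+F$. Its edges are the reductions along essential 2–point spheres.

**Lemma 5.** *$\Gamma$ has properties (CF) and (EE).*

*Proof.* The function $\kappa(Y)$ gives (CF). For (EE), let $S,S'$ be essential 2–point spheres in $Y$ meeting minimally in $m$ circles. We use induction on $m$, as in [2, Lemma 7].

**Base of induction.** If $m=0$, the two reductions commute, and so do the two band attachments. In either order, the second reduction is an edge of $\Gamma$ or does not change the vertex. So the endpoints of the two edges lead to a common terminal vertex.

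**Inductive step.** Lemma 3 gives discs $D\subset S'$ and $D'\subset S$ with a common boundary and one point each. Push $D\cup D'$ off $S$ to get a 2–point sphere $S''$. It is incompressible by Lemma 1, misses $S$, and meets $S'$ in fewer than $m$ circles.

Suppose $D\cup D'$ bounds a trivial ball. If this ball contains $S$, then $S$ is trivial. If it does not, we can push $D'$ across it and lower $m$. Both are impossible, so $S''$ is essential. By induction it joins $S$ to $S'$. ∎

**Theorem 1.** *Every non-split pair has a decorated root, unique up to an isomorphism which is the identity on the free edges. Taking the decorated root and taking the realization are mutually inverse bijections between homeomorphism classes of non-split pairs and isomorphism classes of reduced decorated pairs.*

*Proof.* Existence and uniqueness follow from Lemma 5. The moves preserve the realization, so the decorated root of $X$ realizes $X$.

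Conversely, let $(Y,F)$ be reduced and put $X=|Y,F|$. Since every class meets $\partial_+F$, we can build $F$ from $H^\circ\times I$ using only 0–handles and 1–handles. By Lemma 1 and (F2), at every stage the pair is non-split, the belt sphere is incompressible, and the tight edges are those containing free edges. Reducing $(X,G^\circ\times I)$ along the belt spheres in reverse order, and capping, leads to $(Y,F)$. So $(Y,F)$ is the decorated root of $X$. ∎

**Remark 1.** By Lemma 4, the remaining essential spheres of $Y$ form a canonical finite system. Reduction along them gives the root of [2, Theorem 7], whose efficient form is reproved for orbifolds in [12]. What is new in Theorem 1 is that the surface $F$ is unique and recovers $X$. We do not need the admissibility hypothesis of [2, Theorems 10 and 11], so bad orbifolds are included; a different description of these is given by Lehman and Rieck [5].

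The circle bundle over $F$ is a Seifert fibered part of the graph exterior whose fibers are meridians. For links this is a familiar part of the characteristic submanifold [3, 4], and for a composite knot in $S^3$ it is the composing space.

## 4 Decorated roots and prime decompositions

Let $X$ be connected, with decorated root $(Y,F)$.

**Definition 4.** There are three kinds of *cuts* of $(Y,F)$.

* A *1–cut* is a 1–point sphere in $Y$.
* A *2–cut* is a proper arc in $F$ with both ends on free edges.
* A *3–cut* is a 3–point sphere in $Y$, possibly trivial, together with three disjoint proper arcs in $F$ joining its points to free edges.

To perform a cut, we reduce $Y$ along the sphere and cut $F$ along the arcs. The copies of the arc of a 2–cut become parts of free edges, and the copies of the arcs of a 3–cut become seams. The *points* of a cut are the ends of its arcs on $\partial_+F=G^\circ$, or the single point of a 1–cut. A cut is *separating* if it disconnects $N\cup F$.

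**Theorem 2.** *Every $k$–cut determines a $k$–point sphere $S$ in $X$ with the same points, and performing the cut gives the decorated root of $X_S$. Disjoint cuts determine disjoint spheres. Conversely, for every dirty sphere $S$ in $X$ there is a cut with the same points whose result is the decorated root of $X_S$. The sphere is separating if and only if the cut is.*

*Proof.* Colors play no role here, so we may forget them. Over a 2–cut $\alpha$ lies the sphere $\partial(E|_\alpha)$. For a 3–cut, remove the three discs of the sphere that lie in $\nu$. Replace each by the circle bundle over the corresponding arc together with the fiber over its free end. A 1–cut misses $\nu$ and already lies in $X$.

These spheres are incompressible by Lemma 1. By construction, reduction along each of them gives the realization of the result of the cut. That result is reduced by Lemma 4, so it is the decorated root by Theorem 1.

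Conversely, let $(Y',F')$ be the decorated root of $X_S$. If $S$ has two points, the cone arcs are subarcs of free edges of $F'$, and we glue them together. Otherwise the cone points are vertices of $Y'$. We remove their neighborhoods and glue the boundary spheres as in $X$, and we glue the corresponding seams of $F'$.

In both cases we get a decorated pair which realizes $X$ and carries a cut with result $(Y',F')$. It is reduced: use Lemmas 1 and 4 and (F2), and note that a trivial knot has no sphere with an odd number of points. By Theorem 1 it is isomorphic to $(Y,F)$ by an isomorphism fixed on the free edges. The last claim follows by counting components. ∎

We call a cut allowed, trivial or essential if its sphere is. A separating 2–cut is trivial exactly when one piece is $(\emptyset,\text{disc})$. A separating 3–cut is trivial exactly when one piece is $\Theta$ with three plain classes.

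**Corollary 1.** *The prime decompositions of $X$ are obtained by performing essential separating allowed cuts on $(Y,F)$ until none is left, and realizing the pieces. There are only finitely many of them.*

*Proof.* The first claim follows from Theorem 2. By Lemma 4 and the classification of surfaces, a reduced decorated pair has only finitely many cuts up to isomorphism. Now apply (F1). ∎

Let $A_n$, $B_n$ and $\mathcal R_n$ be the realizations of an annulus, a once-punctured torus and a Möbius band, with $Y=\emptyset$ and boundary of color $n$. They are prime, because in these surfaces every separating arc cuts off a disc. Dyck's relation between surfaces shows that one knot has both decompositions $\{\mathcal R_n,\mathcal R_n,\mathcal R_n\}$ and $\{\mathcal R_n,B_n\}$. A class is non-orientable exactly when a summand $\mathcal R_n$ splits off from it.

## 5 A uniqueness theorem for prime factors

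We also regard a class as the set of edges of $G$ whose free edges lie on it. By Theorem 2, two tight edges belong to the same class if and only if some 2–point sphere meets both.

**Definition 5.** A class is *active* if it meets a non-separating 2–point sphere or contains edges of different colors.

An orientation of a class orients its edges. Suppose a 3–point sphere meets two oriented classes once each. Its *type* at these classes consists of the product of the two intersection signs and the color of its third point.

**Definition 6.** A connected non-split pair is *coherent* if the following conditions hold. The 3–point spheres in them are allowed and may be trivial.

* **(C1)** Every active class is orientable and has only one color.
* **(C2)** No separating 3–point sphere meets an active class more than once.
* **(C3)** For any two active classes, all separating 3–point spheres meeting both have the same type at them.

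Let $g_n(X)$ be the total genus of the classes of color $n$. Let $\omega_n(X)$ be the sum of $b(C)-1$ over these classes $C$, where $b(C)$ counts the boundary circles of $C$ that contain a free edge. Then $(g_n,\omega_n)$ equals $(0,1)$ for $A_n$, equals $(1,0)$ for $B_n$, and vanishes for trivial pairs.

**Lemma 6.**

1. *An inactive class $C$ is planar and has $b(C)=1$. Its marks lie in different components of $Y$. If it has exactly one mark, it is plain.*
2. *If $X$ is coherent, both pieces of a separating allowed cut are coherent. The numbers $g_n$ and $\omega_n$ are additive under the cut.*

*Proof.* (1) Every 2–cut in $C$ separates $N\cup F$, and in particular separates $C$. So $C$ is planar and $b(C)=1$. Each mark $\mu$ of $C$ has a *peripheral* 2–cut, which splits off a plain class containing $\mu$. This cut is separating, so no other mark of $C$ lies in the same component of $Y$.

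(2) Each class of a piece lies in a class of $X$ and inherits its color and orientation. A sphere in a piece can be pushed off the cone and regarded as a sphere in $X$, and it separates the piece if and only if it separates $X$. Hence active classes of the pieces lie in active classes of $X$, and (C1)–(C3) are inherited.

Inactive classes and their pieces contribute zero to $g_n$ and $\omega_n$. By (C2), an active class contains at most one arc of the cut, and this arc separates the class. Both the genus and $b-1$ are additive under cutting along such an arc. ∎

Consider a connected reduced decorated pair whose classes are orientable and have one color each. Orient the classes, and read the marks along each boundary circle as a cyclic word. A mark which is a circle is a word by itself.

The *outline* consists of $Y$, the partition of its marks into colored classes, the orientations of the marks, and the cyclic words. Orientations and words are taken up to simultaneous reversal in each class. Thus the outline forgets the genera and the free edges which are circles.

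If $X$ has a unique prime decomposition, let $\Phi^\circ(X)$ be this decomposition with all factors $A_n$ and $B_n$ removed.

**Lemma 7.** *If $X$ and $X'$ have the same outline and both have unique prime decompositions, then $\Phi^\circ(X)=\Phi^\circ(X')$.*

*Proof.* Split off summands $B_n$ by 2–cuts until all classes are planar. Then split off summands $A_n$ as long as some class $C$ with $b(C)>1$ has a circle as a free edge. If $Y=\emptyset$, a disc remains. Otherwise the classification of surfaces shows that what remains is determined by the outline. Any prime decomposition of the remainder extends to prime decompositions of $X$ and $X'$. ∎

Let $L\subset Y$ be a union of components, or more generally a region bounded by disjoint 3–point spheres. Subdivide the marks at these spheres and regard the parts as letters. For a class $C$, let $\delta_C(L)$ be the number of places in its cyclic words where a letter in $L$ is adjacent to a letter not in $L$.

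This number is even, is the same for $L$ and its complement, and does not increase when letters are deleted. It is the edge boundary function of a union of cycles, so
$$\delta_C(L\cap L')+\delta_C(L\cup L')\le \delta_C(L)+\delta_C(L').\tag{$*$}$$

Let $[L]$ be the outline obtained by coning off the spheres bounding $L$ and deleting all letters outside $L$. For a plain class we use a separate rule: each part of its mark lying in $L$ becomes a class by itself.

**Definition 7.** A splitting $Y=L\cup R$ is *regular* if it is of one of two kinds.

* **(i)** $L\cap R=\emptyset$. At most one class $C$ has marks in both $L$ and $R$, and $\delta_C(L)\le2$.
* **(ii)** $L\cap R$ is an allowed 3–point sphere $\Sigma$. Every class missing $\Sigma$ has all its marks in $L$ or all in $R$. Every non-plain class $C$ meeting $\Sigma$ meets it once and has $\delta_C(L)=2$.

**Lemma 8.** *A separating allowed 2–cut or 3–cut with at most one arc in each non-plain class induces a regular splitting. The two pieces have outlines $[L]$ and $[R]$. Conversely, every regular splitting with $L,R\ne\emptyset$ is induced by such a cut.*

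*Proof.* A separating arc in a class has both ends on one boundary circle. It divides that circle into two intervals and distributes the other circles between its two sides. Plain classes are cut into plain classes. This proves the first two claims.

For the converse, use product arcs in the plain classes. If $\delta_C(L)=2$, the two changes occur on one circle. Join them by a boundary-parallel arc, and then push the arc across the other circles so that each lies on the correct side. In case (ii), one change is the point of $\Sigma$ and the other lies on a free edge, as a 3–cut requires.

If $\delta_C(L)=0$ in case (i), every word lies in $L$ or in $R$. Choose a free edge, and assume by symmetry that its circle has no letters in $L$. Take an arc based at this free edge which encloses exactly the circles lying in $L$. ∎

**Theorem 3.** *A coherent pair has a unique prime decomposition.*

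*Proof.* We use induction on $\kappa(X)$. Let $c$ be an essential separating allowed cut. By Lemma 6 and induction, its two pieces have unique prime decompositions, and so has everything obtained from them by further separating allowed cuts. Let $\Phi(c)$ be the union of the decompositions of the two pieces.

We must show that $\Phi(c)=\Phi(c')$ for any two such cuts. This holds if their spheres in $X$ are disjoint, since we may then reduce along both.

**Case 1.** *$X$ has an essential separating allowed 1–point sphere.* By Lemma 3 every dirty sphere can be isotoped off it, and we are done. In the remaining cases, $c$ and $c'$ are 2–cuts or 3–cuts.

**Case 2.** *Some inactive class $C$ has at least two marks.* A peripheral cut $\beta_\mu$ at a mark $\mu$ of $C$ is essential, separating and allowed. Its result does not depend on the choice of the arc. Peripheral cuts at different marks can be chosen disjoint, so $\Phi(\beta_\mu)$ does not depend on $\mu$.

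By Lemma 6, the sphere of $c$, if there is one, misses some mark $\mu$ of $C$. The part of $C$ that contains $\mu$ after cutting along $c$ meets $\partial_+F$. So $\beta_\mu$ can be chosen disjoint from $c$, and $\Phi(c)=\Phi(\beta_\mu)$. The same holds for $c'$.

**Case 3.** *Every class is plain or active.* By additivity of $g_n$ and $\omega_n$, the numbers of factors $A_n$ and $B_n$ in a prime decomposition of $X$ are determined by its other factors. So it suffices to compare the lists $\Phi^\circ(c)$ and $\Phi^\circ(c')$ of those other factors. By Lemma 7, the contribution of a piece to these lists depends only on its outline.

By (C2) and Lemma 8, the cuts $c,c'$ induce regular splittings $L\cup R$ and $L'\cup R'$.

**Case 3.1.** *$c$ is a 2–cut.* Since $\delta_C$ does not increase under deletion of letters, the splitting of $c$ restricts to regular splittings of kind (i) of both pieces of $c'$.

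Likewise the splitting of $c'$ restricts to regular splittings of both pieces of $c$. Only one point needs checking. Suppose $c'$ is a 3–cut whose sphere lies in $R$, say. A class of the piece $[L]$ with marks in both $L'$ and $R'$ comes from a class of $X$ that meets this sphere, and hence meets both $L$ and $R$. There is at most one such class, so the restriction to $[L]$ is of kind (i).

By Lemma 8, further cuts lead from both $c$ and $c'$ to pieces with the outlines
$$[L\cap L'],\quad [L\cap R'],\quad [R\cap L'],\quad [R\cap R'],$$
some of which may be empty. Hence $\Phi^\circ(c)=\Phi^\circ(c')$.

**Case 3.2.** *$c,c'$ are 3–cuts with spheres $\Sigma,\Sigma'$.* By Lemma 4 we may assume that these spheres are disjoint. Name the sides so that $\Sigma'\subset R$ and $\Sigma\subset L'$, and put
$$U=L\cap L',\qquad V=R\cap R',\qquad W=R\cap L',\qquad Z=L\cap R'.$$
Then $U$ is bounded by $\Sigma$, $V$ is bounded by $\Sigma'$, and $Z$ is a union of components of $Y$.

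We claim that $U$ and its complement form a regular splitting. There are three kinds of classes.

* A class missing $\Sigma$ lies in $R$ or in $L$. In the latter case it also misses $\Sigma'$, so it lies in $U$ or in $Z$.
* An active class meeting $\Sigma$ but not $\Sigma'$ lies in $L'$, so $\delta_C(U)=\delta_C(L)=2$.
* For an active class meeting both spheres, $(*)$ gives $\delta_C(U)+\delta_C(V)\le4$. Both terms are positive and even, so both equal 2.

This proves the claim, and the same argument applies to $V$.

Now apply Lemma 8 to the pieces of $c$. The piece $[R]$ splits along $\Sigma'$ into $[W]$ and $[V]$. The piece $[L]$ splits along a parallel copy of $\Sigma$ into $[U]$ and an outline $O$. The underlying pair of $O$ is $Z\sqcup\Theta$, where $\Theta$ comes from a collar of $\Sigma$. Symmetrically, $c'$ leads to $[U],[V],[W]$ and an outline $O'$ on $Z\sqcup\Theta'$. It remains to compare $O$ and $O'$.

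Call a class *shared* if it has letters both in $Z$ and outside $Z$. By the first item above and its mirror image, a shared class $C$ meets both $\Sigma$ and $\Sigma'$. It is active. Let $\lambda,\lambda'$ be its boundary circles through these two points, and let $e_C,e'_C$ be the corresponding oriented edges of $\Theta,\Theta'$. Every other circle of $C$ lies in $Z$ or misses $Z$.

Suppose $\lambda$ has a letter in $Z$. It then has letters in both $L'$ and $R'$, so $\lambda=\lambda'$. The letters of $\lambda$ in $L$ form an interval, and those in $U$ form a subinterval at one end of it. Hence the letters in $Z$ form an interval $w$. The same conclusion holds if $\lambda'$ has a letter in $Z$. If neither circle has such a letter, let $w$ be empty.

In all cases, the words of $C$ in $O$ are its circles lying in $Z$ together with the cyclic word $we_C$. In $O'$ they are the same circles together with $we'_C$. Each remaining edge of $\Theta$ or $\Theta'$ is a class by itself.

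* If there is no shared class, then $Z=\emptyset$ by connectedness, and neither $O$ nor $O'$ contributes.
* If there is exactly one, a 2–cut splits each of $O,O'$ into $[Z]$ and the outline of a trivial theta–curve. So the contributions are equal.
* If there are at least two, apply (C3). The correspondence $e_C\mapsto e'_C$ extends to a color-preserving bijection between the edges of $\Theta$ and $\Theta'$. Also, the directions of the edges $e_C$ agree with those of the edges $e_C'$ up to one common reversal. Orientation-preserving homeomorphisms of the trivial theta–curve realize every permutation of its edges, with or without exchange of the vertices. Hence $O\cong O'$.

Therefore $\Phi^\circ(c)=\Phi^\circ(c')$. ∎

**Corollary 2.** *Let $X$ be a pair, possibly split, in which no 2–point sphere has points of different colors. Its prime decomposition is unique in each of the following cases:*

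1. *every 2–point sphere separates;*
2. *$X$ has no summand $\mathcal R_n$, and $G$ has no edge cut consisting of one or three edges.*

*Proof.* By Lemma 2 it suffices to check that the non-split summands are coherent. In case (1) no class is active. In case (2) all classes are orientable, and there is no separating 3–point sphere. ∎

**Remark 2.** Case (1) extends the orientable case of Petronio's uniqueness theorem [11]: non-separating spheres with zero, one or three points are now permitted. Case (2) covers links and all graphs with even valences. For oriented knots this was proved by Miyazaki [9], who discovered that a single prime knot in $S^2\times S^1$ is responsible for all non-uniqueness. Here that role is played by $\mathcal R_n$.

## 6 Clasps and the converse theorem

An incoherent pair may have a unique decomposition simply because it has too few summands to move around. One simple operation removes this accident.

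**Definition 8.** Let $p,q$ be points of active classes of $X$ which lie in the same class or on one separating allowed 3–point sphere. Remove small balls around $p$ and $q$. Remove from $S^3$ a small ball around a point on each component of the Hopf link, and glue the four boundary spheres in two pairs. We say that the resulting pair $X^+$ is obtained by *attaching a clasp*.

The abstract colored graph does not change. In the decorated root, the Hopf link is added to $Y$, and two holes are made in $F$ to serve as its marks.

We need two families of decorated pairs, and we use the same notation for their realizations.

* In $J(n,\varepsilon)$, the pair $Y$ is the Hopf link, and $F$ is a disc with two holes whose outer boundary is a free edge of color $n$. The sign $\varepsilon$ is the linking number of the marks, oriented as the boundary of $F$.
* In $\Theta(n_1,n_2,n_3;\varepsilon)$, the pair $Y$ is the disjoint union of $\Theta$ and the Hopf link. The surface $F$ consists of three strips of colors $n_1,n_2,n_3$ on the edges of $\Theta$, with one hole in each of the first two. Orient these two strips so that their edges of $\Theta$ start at the same vertex. Then $\varepsilon$ is the linking number of the holes.

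All these pairs are prime. Indeed, a separating 2–cut must leave all marks on one side and so cuts off a disc. A separating 3–cut has a trivial piece on the side not containing the Hopf link. By Theorem 1, the data $(n,\varepsilon)$ and $(n_3,\varepsilon)$ are invariants of the respective pairs.

**Theorem 4.** *For a connected non-split pair $X$ the following are equivalent:*

* *(a) $X$ is coherent;*
* *(b) every pair obtained from $X$ by attaching finitely many clasps, possibly none, has a unique prime decomposition;*
* *(c) every pair obtained from $X$ by attaching at most one clasp has a unique prime decomposition.*

*Proof.* (a)⇒(b). By Theorem 3 it suffices to show that $X^+$ is coherent if $X$ is. The classes, their colors and their orientations are the same for both pairs.

Let $C$ be inactive in $X$. The two holes lie in one component of $N\cup(F\setminus C)$, so every 2–cut in $C$ still separates. Thus $C$ stays inactive.

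By parity, the sphere of a 3–cut of $X^+$ does not lie in the component containing the Hopf link. Deleting this component and filling the holes turns a separating 3–cut of $X^+$ into one of $X$ with the same points and signs. So (C1)–(C3) persist.

(b)⇒(c) is clear.

(c)⇒(a). By (c), the pair $X$ has a unique prime decomposition $\Phi$. Suppose that $X$ is not coherent, and consider the first condition that fails. We shall find a clasp for which $X^+$ has decompositions $\Phi\cup\{Q\}$ and $\Phi\cup\{Q'\}$ with different primes $Q,Q'$. Note that each hole can be moved freely within its class.

**(C1) fails for a class $C$.** Put both holes in $C$. A 2–cut based at any free edge of $C$ can enclose the two holes, and it splits $X^+$ into $X$ and some $J(n,\varepsilon)$. If $C$ has two colors, we get two values of $n$. If $C$ is non-orientable, carrying one hole around a one-sided loop changes $\varepsilon$.

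**(C2) fails for a 3–cut $c$ and a class $C$.** Put both holes in $C$. As above, one decomposition is $\Phi\cup\{J(n,\varepsilon)\}$. Alternatively, take $c$ and a parallel copy of it. Move the holes into two different strips of $C$ between their arcs. The two cuts split $X^+$ into the two pieces of $X$ along $c$ and a pair $\Theta(n,n,n_3;\varepsilon')$. The last pair has vertices, so it differs from $J(n,\varepsilon)$.

**(C3) fails for 3–cuts $c,c'$ and classes $C_1,C_2$.** Put one hole in each class. Moving the holes between $c$ and a parallel copy gives a decomposition $\Phi\cup\{\Theta(n_1,n_2,n_3;\varepsilon)\}$. Here $n_3$ is the third color of $c$. The sign $\varepsilon$ is the sign in the type of $c$, multiplied by the linking number of the holes for the fixed orientations of $C_1,C_2$. Since $c'$ has a different type, the same construction with $c'$ gives a different pair $(n_3,\varepsilon)$. ∎

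**Example 1.** Let $Y$ consist of two trivial theta–curves with colors $(2,3,4)$ and $(2,3,5)$. Let one disc of $F$ contain the two marks of color 2, let another contain the two marks of color 3, and let the other classes be plain. The realization is an orbifold with underlying space $S^2\times S^1$. It is prime, by the argument used for $\Theta(n_1,n_2,n_3;\varepsilon)$.

It satisfies (C1) and (C2), but its vertex links violate (C3). After one clasp is attached, the new prime factor can have vertices of either type $(2,3,4)$ or $(2,3,5)$.

**Example 2.** Let $Y$ be a prime non-split two-component link in $S^3$, and let $F$ be a Möbius band with two holes as marks. Every essential separating cut splits off $\mathcal R_n$ and leaves a disc with two holes. This disc can induce either relative orientation on the link. So the decomposition is unique exactly when a homeomorphism of $Y$ reverses the relative orientation.

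Thus for a single incoherent pair, uniqueness can depend on the symmetries of $Y$. For such a pair we have no criterion simpler than the finite list of Corollary 1.

## 7 Orbifolds with many prime decompositions

In this section every edge has color 2, so the examples are both orbifolds and uncolored knotted graphs. We use the fact that a closed orientable 3–orbifold whose universal cover is $S^3$ or $\mathbb R^3$ is irreducible [1, Theorem 3.23]. In our setting such an orbifold has no essential spheres and no loose edges.

For $m\ge4$, let $P$ be the 1–skeleton of an $m$–gonal prism in $S^3$. This orbifold is the quotient of $S^2(2,\dots,2)\times S^1$, with $m$ cone points on the equator, by the product of two reflections. Its universal cover is $\mathbb R^3$.

For $q\ge1$, let $P_q$ be the quotient of $S^3\subset\mathbb C^2$ by the dihedral group of order $8q$ generated by complex conjugation and
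$$(z,w)\mapsto(\zeta z,\zeta^2w),\qquad \zeta=e^{\pi i/2q}.$$
The quotient by the cyclic subgroup is the lens space $L(2q,1)$ with one singular core circle. Hence $P_q$ is a handcuff graph in $S^3$, formed by the two components of a two-bridge link and a tunnel joining them. The orbifolds $P,P_1,P_2,\dots$ are distinguished by the orders of their fundamental groups.

**Theorem 5.** *Let $\ell_1,\dots,\ell_r\ge2$ be integers, not necessarily distinct. There is a closed orientable 3–orbifold without bad 2–suborbifolds which has exactly $r$ prime decompositions. They have $\ell_1,\dots,\ell_r$ factors respectively, and no two of them have a common factor. The same holds for uncolored trivalent graphs.*

*Proof.* Put $k=\sum(\ell_s-1)$ and $m=k+3$. Let $v_0,\dots,v_{k+1}$ be consecutive vertices of one base of the prism $P$. For $1\le i\le k$, take the sum of $P$ at $v_i$ with $P_i$ at one of its vertices, along a 3–point sphere $\Sigma_i$. Glue so that the lateral edge of the prism continues into the tunnel. Call the result $Y$.

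By Lemmas 1 and 4 and (F2), the pair $Y$ is non-split, has only tight edges, and has no essential spheres other than the $\Sigma_i$. One edge $e$ of $Y$ runs from $v_0$ to $v_{k+1}$ and passes through a loop of each of $P_1,\dots,P_k$ in turn. It crosses every $\Sigma_i$ twice. Let $b_i$ be the other loop of $P_i$.

Let one class of $F$ be a disc with the marks $e,b_1,\dots,b_k$, and let all other classes be plain. Draw the disc as a rectangle, with $e$ running along the bottom from left to right. Place the marks $b_i$ along the top, in an order to be chosen below. Put $X=|Y,F|$.

Let $c_i$ be the following 3–cut. Its sphere is $\Sigma_i$. Two of its arcs run from the points of $\Sigma_i\cap e$ to the free edges on either side of $b_i$, and the third is a product arc. This cut is essential and separating.

Call $I\subset\{1,\dots,k\}$ *compatible* if the marks $b_i$, $i\in I$, appear on top in increasing order. The cuts $c_i$, $i\in I$, can then be drawn disjoint. They split $X$ into one *leaf* with underlying pair $P_i$ for each $i\in I$, and a *central piece*. The rectangle leaves $|I|+1$ discs in the central piece, each containing one part of $e$.

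We claim that the only essential separating cuts of these pieces are the cuts $c_j$ of the central piece with $j\notin I$ and $I\cup\{j\}$ compatible. There are no 1–cuts, and we check the remaining possibilities in turn.

* In each piece the underlying pair is connected and all classes are discs. So a separating 2–cut cuts off a disc without marks and is trivial.
* Suppose the sphere of a separating 3–cut is the link of a vertex. Two ends of edges at this vertex lie in the same class only if they are the ends of one loop. In that case the middle one of the three regions of the disc contains the rest of the loop. So the side of the vertex consists of three separate plain classes, and the cut is trivial.
* Suppose the sphere is $\Sigma_j$. The disc containing $b_j$ also contains a part of $e$ that reaches outside $P_j$, so this disc must be cut. Therefore it is the disc whose part of $e$ crosses $\Sigma_j$, which means that $I\cup\{j\}$ is compatible. The region between the two arcs must contain $b_j$ and no other top mark. So the cut is $c_j$.

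This proves the claim. By Corollary 1, the prime decompositions of $X$ come from the maximal compatible sets $I$, and each has $|I|+1$ factors.

Now divide $\{1,\dots,k\}$ into consecutive blocks of sizes $\ell_1-1,\dots,\ell_r-1$. List the blocks on top in reverse order, keeping the increasing order inside each block. The maximal compatible sets are then exactly the blocks.

Different blocks are disjoint, so their leaves have different underlying pairs $P_i$. The underlying pair of a central piece splits canonically into $P$ and the $P_j$ with $j\notin I$. So it determines $I$ and differs from that of every leaf. By Theorem 1, no two of the $r$ decompositions have a common factor. ∎

**Remark 3.** That an orbifold can have more than one prime decomposition is due to Matveev [6, 7]. Theorem 5 shows that the conjectures of [2] cannot be rescued by asking only for an invariant number of factors, or for one common factor. Together with Corollary 1, it determines the possible sets of lengths of prime decompositions of a composite orbifold: they are exactly the non-empty finite subsets of $\{2,3,\dots\}$. Here *composite* means that every prime decomposition has at least two factors.

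## References

[1] M Boileau, S Maillot, J Porti, *Three-dimensional orbifolds and their geometric structures*, Panoramas et Synthèses 15, Soc. Math. France (2003)

[2] C Hog-Angeloni, S Matveev, *Roots in 3–manifold topology*, Geom. Topol. Monogr. 14 (2008) 295–319

[3] W Jaco, P Shalen, *Seifert fibered spaces in 3–manifolds*, Mem. Amer. Math. Soc. 21, no. 220 (1979)

[4] K Johannson, *Homotopy equivalences of 3–manifolds with boundaries*, Lecture Notes in Math. 761, Springer (1979)

[5] R Lehman, Y Rieck, *A structure theorem for bad 3–orbifolds*, arXiv:2202.00208

[6] S V Matveev, *Roots and decompositions of three-dimensional topological objects*, Russian Math. Surveys 67 (2012) 459–507

[7] S V Matveev, *An example of the decomposition non-uniqueness for a 3–dimensional geometric object*, Chelyab. Fiz.-Mat. Zh. 4 (2019) 265–275

[8] S Matveev, V Turaev, *A semigroup of theta-curves in 3–manifolds*, arXiv:1005.0308

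[9] K Miyazaki, *Conjugation and the prime decomposition of knots in closed, oriented 3–manifolds*, Trans. Amer. Math. Soc. 313 (1989) 785–804

[10] M H A Newman, *On theories with a combinatorial definition of "equivalence"*, Ann. of Math. 43 (1942) 223–243

[11] C Petronio, *Spherical splitting of 3–orbifolds*, Math. Proc. Cambridge Philos. Soc. 142 (2007) 269–287

[12] S A Taylor, *Equivariant Heegaard genus of reducible 3–manifolds*, arXiv:2006.07198

[13] S A Taylor, M Tomova, *Tunnel number and bridge number of composite genus 2 spatial graphs*, arXiv:1912.08945
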